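\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\tn}{\widetilde\nu}
\newcommand{\te}{\widetilde\eta}
\DeclareMathOperator{\tors}{tors}

\begin{document}
\title{Realification of stably trivial vector bundles in higher corank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boyde and Taggart computed realification and stabilisation of stably trivial bundles over $\CP^\ell$, 2-locally and in real corank at most four. We continue the calculation to real corank eight, integrally, and at an odd prime $p$ to all real coranks below $4(p^2-p-1)$. In arbitrarily large corank we identify the image of iterated stabilisation for $\ell$ in suitable congruence classes, and deduce that the image of realification has unbounded exponent.
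\end{abstract}
\maketitle

\section{Introduction}

Write $\Vect^0_{\Bbbk,d}(X)$ for the set of stably trivial rank $d$ bundles over $X$, where $\Bbbk=\mathbb R$ or $\mathbb C$. We index bundles over $\CP^\ell$ by their corank:
\[
R_i=\Vect^0_{\mathbb R,\,2\ell-i}(\CP^\ell),\qquad C_c=\Vect^0_{\mathbb C,\,\ell-c}(\CP^\ell).
\]
When $i$ and $2c$ are less than $\ell$ we are in the \emph{metastable range}, and these sets are abelian groups. Adding a trivial line gives the \emph{stabilisation} homomorphisms $s:R_i\to R_{i-1}$ and $s:C_c\to C_{c-1}$. Forgetting the complex structure gives \emph{realification} $r:C_c\to R_{2c}$. The groups $C_c$ and $R_{2c-1}$ are finite. The group $R_{2c}$ has rank one, and its torsion subgroup consists of the bundles with zero Euler class.

Hu \cite{Hu} computed $C_1$ and $C_2$. Chatham--Hu--Opie \cite{CHO1,CHO2} treat $C_3$ and detect families of complex bundles in high corank, while Opie \cite{Op} and Hu--Opie \cite{HO} allow non-zero Chern classes in coranks one and two. For real bundles and realification, the best previous result known to us is that of Boyde and Taggart \cite[Theorem A]{BT}. It gives $R_i$, $r$ and $s$ for $i\le4$ after localisation at 2. Our main result doubles this range.

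\begin{thmx}\label{A}
Let $\ell\ge9$. The groups $R_i$ with $i\le 8$ have no odd torsion. For $5\le i\le8$ their torsion subgroups have the following bases, where a subscript gives the order of a basis element.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c||c}
\ell&R_5&\tors R_6&R_7&\tors R_8&r(C_4)\\ \hline
0\ (8)&B_2&B_2&B_4&B_4,D_2&\langle B\rangle\\
4\ (8)&B_2&B_2&B_4,E_2&B_4,E_2,D_4&\langle B,E,2D\rangle\\ \hline
1\ (8)&0&0&E_2&E_2&\langle E\rangle\\
5\ (8)&0&0&E_2&E_4&\langle E\rangle\\ \hline
2\ (4)&A_2&A_2&E_2&E_2&\langle E\rangle\\ \hline
3\ (8)&A_2,B_2&A_2,B_2,F_2&B_2,F_2&B_4,(B+F)_2&\langle B\rangle\\
7\ (16)&A_2,B_2&A_2,B_2,F_2&B_2,E_2,F_2&B_2,E_2,F_4&\langle B,E,2F\rangle\\
15\ (16)&A_2,B_2&A_2,B_2,F_2&B_2,E_2,F_2&B_2,E_4,F_4&\langle B,E,2F\rangle
\end{array}
\]
\begin{enumerate}
\item Real stabilisation sends each letter to the same letter one column to the left, or to zero if that letter is absent. It kills suitable infinite cyclic summands of $R_6$ and $R_8$. The map $R_5\to R_4$ kills $B$ and sends $A$ to the unique element of order two.
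\item Realification $C_3\to R_6$ has kernel $2C_3$, and its image is spanned by those of $A,B$ which occur. The image of $C_4\to R_8$ is given in the last column.
\item Complex stabilisation $C_3\to C_2$ is onto. The cokernel of $C_4\to C_3$ is zero if $\ell\equiv0,1\ (4)$ and is $\Z/2$ otherwise.
\end{enumerate}
\end{thmx}

Each assertion holds as soon as $\ell$ exceeds the real coranks that it involves. Here are some geometric consequences.
\begin{itemize}
\item All stably trivial real bundles of rank $2\ell-5$ are trivial precisely when $\ell\equiv1\ (4)$. In rank $2\ell-7$ there is always a non-trivial one.
\item In rank $2\ell-4$, every stably trivial real bundle with zero Euler class has a stably trivial complex structure. This remains true in rank $2\ell-6$ exactly when $\ell\not\equiv3\ (4)$, and in rank $2\ell-8$ exactly when $\ell\equiv1,2\ (4)$.
\end{itemize}

At odd primes one can go much further. Since $R_{2c-1}$ is a 2-group, only even coranks matter.

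\begin{thmx}\label{B}
Let $p$ be an odd prime, $c<2(p^2-p-1)$ and $\ell>2c$. The $p$-primary torsion of $R_{2c}$ is $\Z/p$ if $p^2-p-1\le c\le p^2-3$ and $\ell-c\not\equiv1\ (p)$, and is zero otherwise. It lies in the image of realification.
\end{thmx}

We do not obtain a table for the whole metastable range. The next result does concern arbitrarily large corank, and shows that such a table would have to contain the 2-primary part $G_n$ of the finite group $\pi_{-1}(\CP^\infty_{-n-1})$ for every $n$.

\begin{thmx}\label{C}
In (1) and (3) assume $\ell>2c$, and let $Q$ be a power of 2 which is sufficiently large in terms of $c$.
\begin{enumerate}
\item Fix $n\in\Z$, then a sufficiently large odd $i$, and then a sufficiently large $c$. If $\ell\equiv n\ (Q)$, the maps $s^{2c-i}:R_{2c}\to R_i$ and $s^{2c-i}r:C_c\to R_i$ have the same image, and it is isomorphic to $G_n$.
\item For $t\ge2$, the group $G_{2^t-1}$ has an element of order $2^{t+1}$.
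\item For every $c\ge4$ and $\ell\equiv1\ (Q)$, the map $s^{2c-7}r:C_c\to R_7\cong\Z/2$ is onto.
\end{enumerate}
\end{thmx}

Thus realification is non-zero in every positive corank for infinitely many $\ell$. Its image contains elements of arbitrarily large order which survive arbitrarily many stabilisations.

\subsection*{Methods}
The translation to stable homotopy theory is due to Hu \cite{Hu} and Boyde--Taggart \cite{BT}. They filter by the cells of $\CP^\ell$. We filter by the rank of the bundle, which makes the stable homotopy of stunted complex projective spaces the input. Most of the extension problems are solved by functional Steenrod squares. The remaining cases use a bound coming from $K$-theory (Lemma \ref{rank}). Theorem \ref{C} adapts the construction of Mahowald's root invariant \cite{MR}, and rests on the Segal conjecture.

\subsection*{Conventions}
As in \cite{BT}, homotopy classes are based, so real bundles are oriented. From now on all spaces are regarded as spectra, and $S$ is the sphere spectrum. We write $Cf$ for the cone of $f$, $X^{(k)}$ for the $k$-skeleton of $X$, and $H$ for the Hopf line bundle or the standard character of $U(1)$. Elements of $\pi_*S$ also denote their images on a bottom cell. An \emph{even complex} has only even-dimensional cells.

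\section{Stabilisation and realification in stable homotopy theory}

Put $P_q=\RP^\infty_q$ and $T_n=\Sigma^{-2n}\CP^\infty_n$, defined as Thom spectra for all integers $q,n$. Throughout,
\[
N=2\ell,\qquad m=-\ell-1,\qquad T=T_m .
\]
The reduced groups $KO^{-1}$ and $KU^{-1}$ of $\CP^\ell$ vanish \cite{Fu}. Hence \cite[Theorems C and 3.2]{BT} and Atiyah duality give
\begin{equation}\label{model}
R_i=\pi_N(T\wedge P_{N-i}),\qquad C_c=\pi_{2c-1}(T\wedge T_{\ell-c}).
\end{equation}
By the same theorems, $s$ is induced by collapsing the bottom cell of the second factor. Realification is induced by maps $r:\Sigma^{2d+1}T_d\to P_{2d}$ which commute with these collapses and have degree $\pm1$ on each cell. We obtain exact sequences
\begin{gather}
\pi_{N+1}(T\wedge P_{N-i+1})\xrightarrow{\partial}\pi_iT\xrightarrow{t\mapsto[t]}R_i\xrightarrow{s}R_{i-1}\xrightarrow{e}\pi_{i-1}T,\label{real}\\
\pi_{2c-1}T\xrightarrow{t\mapsto t\wedge1}C_c\xrightarrow{s}C_{c-1}\xrightarrow{er}\pi_{2c-2}T\longrightarrow\pi_{2c-2}(T\wedge T_{\ell-c}).\label{cplx}
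\end{gather}
For odd $i$ we have $2[t]=0$. For even $i$ we have $e[t]=\pm2t$, so $[t]$ is torsion only if $t$ is. Also $P_{2d}^{2d+2}$ is the cone of $(d\eta,2):S^{2d+1}\to S^{2d}\vee S^{2d+1}$. Thus for $t\in\pi_{2c-1}T$,
\begin{equation}\label{double}
sr(t\wedge1)=[t]\in R_{2c-1},\qquad 2r(t\wedge1)=(\ell-c)[\eta t]\in R_{2c}.
\end{equation}

\begin{lem}\label{W}
The cofibre of $r:\Sigma^{2d+1}T_d\to P_{2d}$ is $\Sigma^{2d}W_d$, where $W_d$ is an even complex with $W_d^{(6)}\simeq T_{d-4}^{(6)}$.
\end{lem}
\begin{proof}
By \cite[\S3.1]{BT}, $r=(S^{dH}\wedge\phi)_{hU(1)}$ for a Borel equivariant map $\phi:S^1\to U(1)/O(1)_+$, and such maps correspond by adjunction to Borel $O(1)$-equivariant self-maps of $S$. Our self-map has degree $\pm1$, so it is an equivalence. Up to an automorphism of the target, $\phi$ is therefore the suspended dual of $S(H^{\otimes2})_+\to S^0$. Hence $W_d$ is the Thom spectrum of $dH-H^{\otimes 2}$ over $\CP^\infty$, shifted to start in dimension zero. Finally, $H^{\otimes2}$ and $4H$ agree in $\widetilde{KO}(\CP^3)\cong\Z$ \cite{Fu}, as they have the same Pontryagin class.
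\end{proof}

This formula defines $r$ for every $d\in\Z$, so we may use \eqref{model} as a definition for every $\ell\in\Z$. Over any finite skeleton, $QH$ is 2-locally fibre homotopy trivial for a large power $Q$ of 2. Consequently the 2-local groups and maps up to a fixed corank depend only on $\ell$ modulo a power of 2 (James periodicity).

We also use the following cases of \cite{Ad}. The bottom cell of $P_q^{q+7}$ splits off if $8\mid q$. The top cell of $P_{n-k}^{n-1}$, for $k=8,9,10$, splits off if and only if $n$ is divisible by $8,16,32$ respectively, and the same holds 2-locally.

\section{Stable homotopy groups of stunted projective spaces}

This section is 2-local. Recall from \cite{To} that $\eta^3=4\nu$, $\pi_4S=\pi_5S=0$, $\pi_6S=\Z/2\{\nu^2\}$, $\pi_7S=\Z/16\{\sigma\}$ and $\pi_8S=\F_2\{\eta\sigma,\epsilon\}$. We have $\langle\eta,\nu,\eta\rangle=\nu^2$. Modulo $\eta\sigma$, each of $\langle\nu,\eta,\nu\rangle$, $\langle\eta,\nu,2\nu\rangle$ and $\langle\eta,2\nu,\nu\rangle$ equals $\epsilon$. For the Moore spectrum, $\pi_5(S/2)=0$ and $\pi_7(S/2)=(\Z/2)^2$.

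\subsection{The complex groups}
Let $\phi_k$ be the attaching map of the $2k$-cell of $T_n$. Its components on the two preceding cells are $(n+k-1)\eta$ and $\lambda(n+k-2)\nu$. By Mosher \cite[Proposition 5.2]{Mo}, modulo 4 and up to sign,
\[
\lambda(n)=0,2,1,1,2,0,1,1\quad\text{for } n\equiv0,1,\dots,7\ (8).
\]
Let $\tn\in\pi_5T_n^{(2)}$ be the lift of $\nu$ on the 2-cell, and let $\te$ generate $\pi_5C(\lambda\nu)=\Z/2$, for any $\lambda$. Let $\tau\in\pi_7T_n^{(4)}$ lift $\nu$ on the 4-cell if $\lambda(n)$ is even, and $2\nu$ if it is odd. For even $n$, let $g:S^2\to T_n$ split off the 2-cell of $T_n^{(2)}$, so that $\tn=\nu g$.

The groups below are classical; see \cite{Mo,Os} and the references there. We give a proof because we need generators and products.

\begin{lem}\label{T}
The group $\pi_5T_n$ is generated by $\tn$, and $\pi_7T_n$ by $\sigma$ and $\tau$. The torsion of $\pi_6T_n$ is generated by $\nu^2$, which is non-zero exactly when $n\equiv0,1\ (4)$. Moreover:
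\begin{enumerate}
\item If $n\equiv2\ (4)$, then $\tn=0$, $\tors\pi_8T_n=\pi_8S$, and $\eta\tau\equiv\epsilon$ modulo $\eta\sigma$.
\item If $n\equiv0\ (4)$, then $\tors\pi_8T_n=\pi_8S\oplus\Z/2\{\nu\tn\}$, and $\eta\tau\equiv\nu\tn+\frac n4\epsilon$ modulo $\eta\sigma$.
\item If $n$ is even, the cells of dimension 2 and 6 form a subcomplex $\Sigma^2C(\lambda(n+1)\nu)$. Let $\theta\in\pi_7T_n$ be the image of its class $\te$. If $4\mid n$, then $\sigma$ and $\theta$ generate $\pi_7T_n$.
\item If $n$ is odd, then $\eta\tn=\nu^2$, $\eta\sigma=0$ and $2\nu\tn=\epsilon$. The class $\nu\tn$ generates $\tors\pi_8T_n$, and has order $1,4,2$ for $n\equiv1\ (4)$, $3\ (8)$, $7\ (8)$ respectively. We have $\phi_4=a\sigma+b\tau$, with $b$ even if $n\equiv3\ (8)$ and odd otherwise. In the latter case $\sigma$ generates $\pi_7T_n$.
\end{enumerate}
The relations in $\pi_8$ already hold in the 6-skeleton.
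\end{lem}
\begin{proof}
Put $\lambda=\lambda(n)$ and $\lambda'=\lambda(n+1)$. We attach one cell at a time, using $\tors\pi_{2k}T_n=\pi_{2k}(T_n^{(2k-2)})/\eta\phi_k$.

Let $n$ be even, so that $\lambda\equiv\lambda'\equiv n/2\ (2)$ and $\phi_2=\lambda\nu+\eta g$. Then $\eta\phi_2=\eta^2g$ and $\eta^2\phi_2=4\tn$ are non-zero, and $\nu\phi_2=\lambda\nu^2$. So the groups $\pi_5,\dots,\pi_8$ of the 4-skeleton are
\[
\Z/4\{\tn\},\qquad\pi_6S/\lambda,\qquad\langle\sigma,\tau\rangle,\qquad\pi_8S\oplus\Z/2\{\nu\tn\}.
\]
The product $\eta\tau$ is given by $\langle\phi_2,\nu,\eta\rangle$ or $\langle\phi_2,2\nu,\eta\rangle$, and the brackets above give the stated values. The 6-cell is attached by $\lambda'\tn$. It kills $\lambda'\tn$ and $\lambda'\nu\tn$, and creates $\theta$ and $\eta\theta$. Since $\phi_4\equiv\theta$ modulo $\langle\sigma,\tau\rangle$, the 8-cell makes these two generators redundant and imposes no other relation in $\pi_8$. If $4\mid n$, the coefficient of $\tau$ in $\phi_4$ is odd because $\lambda(n+2)$ is.

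Let $n$ be odd. The 2-skeleton is $C\eta$. There the brackets give the three relations in (4), and $\pi_8C\eta=\Z/4\{\nu\tn\}$. The groups $\pi_5,\dots,\pi_8$ of the 4-skeleton $C\eta\cup C(\lambda\nu)$ are
\[
\langle\tn,\te\rangle,\qquad\pi_6S/\lambda\oplus\Z/2\{\eta\te\},\qquad\langle\sigma,\tau\rangle,\qquad\pi_8C\eta .
\]
Here $\phi_3=\te+\lambda'\tn$. As $\eta\phi_3$ and $\eta^2\phi_3$ are non-zero on the 4-cell, the 6-cell creates no torsion in these degrees. It makes $\te$ and $\eta\te$ redundant and kills $\nu\phi_3=(2\lambda+\lambda')\nu\tn$. The 10-cell is attached to the 8-cell by $\eta$, so $\eta\phi_4=0$. Lastly, $\phi_4$ projects to $\lambda(n+2)\nu$ in $\pi_7(T_n^{(6)}/T_n^{(2)})=\Z/4$, which gives the parity of $b$.
\end{proof}

The attaching map of the top cell of $C(\lambda\nu)\wedge C\eta$ is determined by its projection to $S^4\vee S^2$. This gives the relation
\begin{equation}\label{swap}
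\te\wedge1=\pm\lambda\,(1\wedge\tn)\quad\text{in }\pi_5(C(\lambda\nu)\wedge C\eta).
\end{equation}

\subsection{Realification}
\begin{lem}\label{P}
\begin{enumerate}
\item The class $2r(\tn)\in\pi_{2d+6}P_{2d}$ is a multiple of $\nu^2$. It is zero if $d\equiv0\ (4)$ and equals $\nu^2$ if $d\equiv3\ (4)$.
\item If $d\equiv1\ (4)$, then $\sigma$ generates $\pi_{2d+8}P_{2d+1}$.
\item If $\ell\equiv0,3\ (4)$, then $[\epsilon]\in r(C_4)$. If $\ell\equiv0\ (4)$, then $[\nu\tn]\notin r(C_4)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The class vanishes in $P_{2d+3}$, whose bottom cell has order two. Since $\pi_4S=\pi_5S=0$, it is a multiple of $\nu^2$. If $4\mid d$, retracting $P_{2d}^{2d+7}$ to its bottom cell shows that it is zero. If $d\equiv3\ (4)$, then $\nu$ dies in $W_d$, so $\nu=r(z)$ for some $z\in\pi_2T_d$. As $z$ has even degree on the 2-cell, $\nu^2=r(\nu z)$ is a multiple of $2r(\tn)$. So the two are equal.

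(2) This finite group modulo the image of $\pi_7T_d=\langle\sigma\rangle$ embeds in $\pi_8(W_d/S)$. The 4-skeleton of $\Sigma^{-2}(W_d/S)$ is $T_{d-3}^{(4)}$. Its $\pi_6$ is zero by the previous proof, so $\pi_8(W_d/S)$ is torsion-free.

(3) By Lemma \ref{W}, $[t]\in r(C_4)$ if and only if $t\wedge1=0$ in $T\wedge W_{\ell-4}$. The 6-skeleta of the two factors are, in some order, those of $T_a$ and $T_b$ with $(a,b)\equiv(7,0)$ or $(3,4)$ modulo 8. In the first case $\epsilon$ dies in $T_a^{(6)}$. In the second, $\epsilon\equiv\eta\tau+\nu^2g$ modulo $\eta\sigma$ in $T_b^{(6)}$, while $\eta$ and $\nu$ die in $T_a^{(6)}$. So $\epsilon$ dies in the product in both cases.

If $4\mid\ell$, then $\nu\tn\wedge1$ projects to $\nu^2$ on the bottom cell of $T_{m+1}\wedge W_{\ell-4}$. The bottom cohomology class of this even complex is killed by $\Sq^1,\Sq^2,\Sq^4$. Adams' secondary operation $\Phi_{2,2}$ is therefore defined on it, and vanishes because it has odd degree. Since $\Phi_{2,2}$ detects $\nu^2$, the bottom cell does not extend over $C(\nu^2)$.
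\end{proof}

\section{Calculations at odd primes}

\begin{proof}[Proof of Theorem \ref{B}]
Localise at $p$. Then $P_q$ is contractible for odd $q$, so $e:R_{2c}\to\pi_{2c}T$ is an isomorphism. Put $b=p^2-p-1$, $j=c-b$ and $d=\ell-c$. Below dimension $4b$, the only torsion in an even stem is $\Z/p\{\beta_1\}\subset\pi_{2b}S$ \cite{Ra}. So for a connective even complex $Y$, the Atiyah--Hirzebruch spectral sequence identifies $\tors\pi_{2c}Y$ with a subquotient of $H_{2j}(Y;\F_p)\beta_1$. Up to units it has the standard differentials
\[
z\beta_1\longmapsto(\mathcal P^1_*z)\,\alpha_1\beta_1,\qquad z\alpha_1\longmapsto(\mathcal P^{p-1}_*z)\,\beta_1 .
\]
The first is the shortest possible differential. The second expresses Toda's $p$-fold bracket $\beta_1=\langle\alpha_1,\dots,\alpha_1\rangle$, and $z\alpha_1$ has no earlier target. (Compare the use of $\mathcal P^1$-modules in \cite{CHO1}.)

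We may assume $j\ge0$. The group $H^{2j}(T;\F_p)$ is spanned by $x^k$, where $x=c_1(H)$ and $k=m+j\equiv-d\ (p)$. Let $z$ be the dual class. Note that $\mathcal P^{p-1}x^k\neq0$ exactly when $k\equiv-1$, and then $z\beta_1$ is a boundary. Suppose that $k\not\equiv-1$. If $j\ge p-1$, then $\mathcal P^1x^{k-p+1}\ne0$ and $z\beta_1$ is not a cycle. If $j\le p-2$, then $z$ is spherical. The secondary operation associated with $\mathcal P^1\mathcal P^{p-1}=0$ detects $\beta_1$. It is defined on $x^k$ and vanishes for parity reasons, so $z\beta_1\ne0$ in $\pi_{2c}T$. This gives the groups.

By \eqref{cplx}, it remains to show that this last class dies in $T\wedge T_{d-1}$. Write $y$ for $c_1(H)$ in the second factor. The coefficients of $\mathcal P^{p-1}(x^ky^{d-1})$ sum to $\binom{k+d-1}{p-1}\not\equiv0$, so some monomial occurs in it. That monomial does not occur in $\mathcal P^{p-1}(x^{k-t}y^{d-1+t})$ for $0<t\le j\le p-2$, since $\mathcal P^{p-1}$ preserves exponents modulo $p-1$. Hence $z\otimes1$ is in the image of $\mathcal P^{p-1}_*$, as required.
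\end{proof}

\section{Vector bundles over complex projective space}

By Theorem \ref{B} there is no odd torsion in $R_i$ for $i\le8$. From now on we localise at 2 and use mod 2 cohomology. A basis of $H^*(T\wedge P_q)$ is given by the $x^aw^b$ with $a\ge m$ and $b\ge q$, in degree $2(a-m)+b$. Here $\Sq(x)=x+x^2$ and $\Sq(w)=w+w^2$.

\subsection{Functional Steenrod squares}
Let $Y=T\wedge P_q$. The group $H_N(Y;\Z)$ is torsion-free, so a torsion class $f\in\pi_NY$ is zero in cohomology. Consider a relation $\mathcal R=\sum_{k\ge2}\Sq^ku_k=0$ in $H^{N+1}Y$. Evaluating its left side in the cone of $f$ defines a homomorphism $f\mapsto\mathcal R(f)\in\F_2$.

Call a homology class \emph{primitive} if it annihilates the images of all positive squares. For $q=N-7$ or $N-8$, the group $H^{N+1}Y$ has basis $e_k=x^{m+k}w^{N+1-2k}$, $0\le k\le4$. The collapse $\CP^\ell\to\CP^\infty_{\ell-4}$ followed by $r$ gives a class $\omega\in\pi_{N+1}(T\wedge P_{N-8})$ on which every $e_k$ takes the value 1.

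\begin{lem}\label{h}
Let $Y=T\wedge P_{N-7}$.
\begin{enumerate}
\item Unless $\ell\equiv0,3\ (8)$, there is a relation $\Sq^8(x^mw^{N-7})+\Sq^4v+\Sq^2u=0$. It defines $h:R_7\to\F_2$ with $h[\sigma]=1$.
\item If $\ell\equiv0\ (4)$, all primitives in $H_{N+1}Y$ are spherical. If $\ell\equiv1\ (4)$, this holds for $T\wedge P_{N-8}$.
\end{enumerate}
\end{lem}
\begin{proof}
The Cartan formula gives
\begin{gather*}
\Sq^2(x^{m+k}w^{N-1-2k})=(m+k)(e_k+e_{k+1}),\qquad
\Sq^4(x^{m+k}w^{N-3-2k})=\tbinom{m+k}2(e_k+e_{k+2}),\\
\Sq^8(x^mw^{N-7})=\textstyle\sum_k\binom mk\binom{\ell-4}{4-k}e_k .
\end{gather*}
Modulo the images of $\Sq^2$ and $\Sq^4$ all the $e_k$ are identified, except that $e_4$ stays separate if $\ell\equiv0\ (4)$ and $e_0$ does if $\ell\equiv3\ (4)$. The coefficients in the last formula sum to $\binom{-5}4\equiv0$. The coefficient of the separate class is odd exactly when $\ell\equiv0,3\ (8)$. This proves (1). It also shows that $\omega$ gives the only non-zero primitive in (2), unless $\ell\equiv4\ (8)$.

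In that case we also need the dual of $e_4$. By Lemma \ref{T}(4), $\phi_4=a\sigma+b\tau$ with $b$ even. Since $[\phi_4]=0$, applying $h$ shows that $a$ is even. So $\phi_4$ vanishes in $T^{(6)}\wedge P_{N-7}$, and the dual of $e_4$ is spherical.
\end{proof}

\begin{lem}\label{four}
If $\ell\equiv0\ (4)$, then $2sr(\tn\wedge g)\ne0$ in $R_7$. If $\ell\equiv5\ (8)$, then $2r(\sigma\wedge1)\ne0$ in $R_8$.
\end{lem}
\begin{proof}
Suppose that $\mathcal R(f)=1$ and $2f=0$, and extend $f$ over $S^N/2$. The extension sends the top homology class to a primitive. By Lemma \ref{h}(2) we may alter it on the top cell so that it is zero in cohomology. In its cone we have $\Sq^1\mathcal R\ne0$, while all identities in $H^{\le N}Y$ still hold. It thus suffices to deduce $\Sq^1\mathcal R=0$ from such identities and the Adem relations.

In the first case the squares used depend only on the exponents of $x$ and $w$ modulo 4 and 8, so we relabel the bottom class as $x^{-1}w$. Put $y=w^3+xw$, $z=x^{-1}w^2$ and $z'=xw^2+x^{-1}w^6$. The relation $\mathcal R=\Sq^4y$ detects our class. Indeed, the class factors through $C\eta\wedge S^{N-5}$, where it is $\nu$ on the top cell and $y$ restricts to the top class. In degrees at most $N$ we have
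\[
\Sq^1y=\Sq^4z,\qquad\Sq^4\Sq^2z+\Sq^3y=\Sq^2z',\qquad\Sq^1z=\Sq^1z'=0 .
\]
Since $\Sq^1\Sq^4=\Sq^4\Sq^1+\Sq^2\Sq^3$ and $\Sq^4\Sq^4=\Sq^2\Sq^4\Sq^2+\Sq^7\Sq^1$, we get
\[
\Sq^1\mathcal R=\Sq^2(\Sq^4\Sq^2z+\Sq^3y)=\Sq^2\Sq^2z'=\Sq^3\Sq^1z'=0 .
\]

In the second case exponents matter modulo 8 and 16, and we relabel the bottom class as $z=x^2w^2$. Put $y=x^2w^3$ and $y'=x^4w^3$. The relation $\mathcal R=\Sq^8y+\Sq^4y'$ detects our class, which is $\sigma$ on a sphere carrying $y$. In degrees at most $N$,
\[
\Sq^1y=\Sq^2z,\qquad\Sq^7y=\Sq^3y',\qquad\Sq^6z=\Sq^1y',\qquad\Sq^1z=\Sq^8z=0 .
\]
Now $\Sq^1\Sq^8=\Sq^8\Sq^1+\Sq^2\Sq^7$ and $\Sq^8\Sq^2=\Sq^4\Sq^6+\Sq^2\Sq^8+\Sq^9\Sq^1$. Hence $\Sq^1\Sq^8y=\Sq^4\Sq^1y'+\Sq^2\Sq^3y'=\Sq^1\Sq^4y'$.
\end{proof}

\subsection{A bound from $K$-theory}
Let $\mathcal K$ be the kernel of $\pi_8T\to R_8$. It is the image of $\partial:\pi_{N+1}(T\wedge P_{N-7})\to\pi_8T$. Note that $\partial\omega=0$.

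\begin{lem}\label{rank}
For odd $\ell$, $\mathcal K$ is an $\F_2$-vector space of dimension at most two. If $\ell\equiv15\ (16)$, its dimension is at most one.
\end{lem}
\begin{proof}
The group $\mathcal K$ is finite, hence elementary abelian by Lemma \ref{T}.

We first show that $\pi_8T$ is zero in Adams--Novikov filtration at least three. In these filtrations and in stems at most eight, the $E_2$-page for $S$ consists of the $\alpha_1$-towers on $1$ and $\alpha_3$, with $d_3\alpha_3=\alpha_1^4$ \cite{Ra}. So the $E_2$-page for $C\eta$ vanishes there. The same is true for $T/S$, which is built from suspensions of $C\eta$. Thus stem eight for $T$ is spanned in these filtrations by $\alpha_1^3\alpha_3$ and $\alpha_1^8$, and $\alpha_1^7\ne0$ in stem seven. The first class supports a $d_3$ and the second is hit by one.

Next suppose that $\xi\in\pi_{N+1}(T\wedge P_{N-7})$ has zero $KU$-Hurewicz image. With $W=W_{\ell-4}$, the map $\partial$ factors as
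\[
T\wedge P_{N-7}\longrightarrow\Sigma^{N-8}T\wedge(W/S)\longrightarrow\Sigma^{N-7}T .
\]
For parity reasons, the first arrow is zero on $KU_*$ and the second on $MU_*$. The image of $\xi$ in the middle term is a composite of two $KU_*$-trivial maps, so its complex $e$-invariant is zero. The middle term is even, so by the Hattori--Stong theorem \cite{Ha} this image has filtration at least two. Then $\partial\xi$ has filtration at least three, and is zero.

So $\partial$ factors through $\mathcal H/2$, where $\mathcal H$ is the finite Hurewicz image in
\[
KU_{N+1}(T^{(8)}\wedge P_{N-7})\cong KU_0(T^{(8)})\otimes\Z/2^\infty .
\]
The elements of $\mathcal H$ killed by 2 are fixed by $\psi^{-1}$ in the five-dimensional space $KU_0(T^{(8)})/2$. There $\psi^{-1}-1$ has rank at least two, because its leading term for the skeletal filtration is dual to $\Sq^2$. Hence $\dim\mathcal H/2\le3$.

Since $ku_*P_{N-7}$ embeds in $KU_*P_{N-7}$ and $T$ is even, the mod 2 Hurewicz map also factors through $\mathcal H/2$. So $\omega$ is non-zero in $\mathcal H/2$, which gives the first bound. If $\ell\equiv15\ (16)$, the top cell of $P_{N-8}^{N+1}$ splits off. This gives a second class in the kernel of $\partial$. Its homology class is dual to $e_0$, so it is independent of $\omega$.
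\end{proof}

\subsection{The groups and the maps}
\begin{proof}[Proof of Theorem \ref{A}]
We start from \cite[Theorem A]{BT}. The groups $C_2$ and $\tors R_4$ vanish for $\ell\equiv0,1\ (4)$. Otherwise $C_2$ is generated by $\nu$, and $r(\nu)$ generates $\tors R_4=\Z/2$.

\textbf{Generators.} A class keeps its name after applying $r$ or $s$. Put
\[
A=1\wedge\tn\in C_3,\qquad B=\tn\wedge1\in C_3,\qquad E=\sigma\wedge1\in C_4,\qquad D=[\nu\tn]\in R_8 .
\]
We lift $B$ to $C_4$ as $\tn\wedge g$ if $\ell\equiv0\ (4)$, and as $g\wedge\tn$ if $\ell\equiv3\ (4)$. For $\ell\equiv3\ (4)$, the class $\nu^2$ on the top cell of $P_{N-8}^{N-6}$ lifts to $\pi_NP_{N-8}^{N-6}$, since $\eta\nu^2=2\nu^2=0$. A lift defines $F\in R_8$, and $F=[\nu^2]$ in $R_6$. By construction $D$, $E$, $F$, $B$ vanish in $R_7$, $R_6$, $R_5$, $R_4$ respectively, and $sA=\nu\in C_2$.

\textbf{Coranks five and six.} By \eqref{real}, \eqref{cplx} and Lemma \ref{T}, the groups $C_3$ and $R_5$ are generated by $A$ and $B$, and by $B$ alone if $\ell\equiv0,1\ (4)$. So $\tors R_6$ is generated by these classes and $[\nu^2]$. For $\ell\equiv0,3\ (4)$ we have the relation $\Sq^4(x^{m+1}w^{N-5})=0$, which detects $B\in R_5$.

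If $\ell\equiv0,1\ (4)$, then $\pi_6T$ is torsion-free, so $\tors R_6\cong R_5$. This is $\Z/2\{B\}$ for $\ell\equiv0$. It is zero for $\ell\equiv1$, where $\tn=0$ in $T$.

If $\ell\equiv2\ (4)$, then $\lambda(m)$ is even and $\lambda(m+1)$ is odd. The relation $\phi_3=0$ makes $\tn$ a multiple of $\te$ in $T$, so $B\in\langle2A\rangle$ in $C_3$ by \eqref{swap}. In $R_6$, Lemma \ref{P}(1) gives $2A\in\langle[\nu^2]\rangle$, and so $4A=0$. Now \eqref{double} gives $[\nu^2]=[\eta\tn]=2B=0$. Hence $2A=B=0$ in $R_6$, and both groups are $\Z/2\{A\}$.

If $\ell\equiv3\ (4)$, then $2A=2B=0$ in $R_6$, by Lemma \ref{P}(1) and \eqref{double}. Also $F\ne0$, because $\nu^2\ne0$ in $T$ and the bottom cell of $P_{N-6}^{N+1}$ splits off.

This gives the first two columns. In every case the listed generators of $C_3$ map to independent elements of order two, so $r$ has kernel $2C_3$.

\textbf{Stabilisation into corank six.} The basis elements $B$ and $F$ lift to $R_8$ by construction. Let $\ell\equiv2,3\ (4)$. Then $\nu^2=0$ in $T_{\ell-4}$, so the boundary map of $S\to T_{\ell-4}\to\Sigma^2T_{\ell-3}$ sends $\tn$ to $\nu^2$. Thus $eA=\nu^2$, which is non-zero in $T$. It follows that the image of $R_7\to R_6$ is spanned by those of $B,F$ which occur. Assertion (3) now follows integrally from \eqref{cplx}, since $e$ vanishes on $\tors R_4$.

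\textbf{Corank seven.} The kernel of $R_7\to R_6$ is generated by $E=[\sigma]$ and $[\tau]$, each of order at most two. By Lemma \ref{h}, $E\neq0$ unless $\ell\equiv0,3\ (8)$.

If $\ell\equiv2\ (4)$, then $\sigma$ generates $\pi_7T$, so $R_7=\Z/2\{E\}$.

If $\ell\equiv1\ (4)$, then $\tau$ becomes divisible by 2 in $\pi_7(T^{(4)}/S)\cong\pi_3S$. So $[\tau]$ dies in $(T/S)\wedge P_{N-7}$ and comes from $\pi_NP_{N-7}$. By Lemma \ref{P}(2), again $R_7=\Z/2\{E\}$.

If $\ell\equiv0\ (4)$, then $B$ is defined in $C\eta\wedge P_{N-7}^{N-4}$. There $2B$ comes from $\pi_7(C\eta\wedge S/2)$, a quotient of $\pi_7(S/2)$, so $4B=0$. By Lemma \ref{four}, $B$ has order four in $R_7$. For $\ell\equiv0\ (8)$, the group $\pi_7T$ is cyclic, so $|R_7|\le4$ and $B$ generates. For $\ell\equiv4\ (8)$ we have $|R_7|\le8$, and $h$ distinguishes $E$ from $2B$.

If $\ell\equiv3\ (4)$, then $2B=0$ by Lemma \ref{P}(1), and $2F=0$ because $F$ comes from $\pi_7(S/2)$. By \eqref{swap}, $\theta\wedge1=\pm\lambda(m+1)B$ is an even multiple of $B$. So $[\theta]=0$, and $E$ generates the kernel by Lemma \ref{T}(3). Suppose finally that $\ell\equiv3\ (8)$. The top cell of $P_{N-6}^{N+1}$ splits off, and $\Sq^8w^{N-7}\ne0$. So in $P_{N-7}$ this cell is attached to the bottom cell alone, by an odd multiple of $\sigma$. Hence $E=0$.

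\textbf{Corank eight.} Our generators of $R_7$ all come from torsion classes of $R_8$, so
\[
0\longrightarrow(\tors\pi_8T)/\mathcal K\longrightarrow\tors R_8\longrightarrow R_7\longrightarrow0
\]
is exact. As $\tors R_6\to R_5$ is also onto, infinite cyclic summands of $R_6$ and $R_8$ can be chosen in the kernel of $s$. If $\ell\equiv2\ (4)$, then $\pi_8T$ is torsion-free and we are done. Three cases remain.

\textbf{Corank eight, $\ell\equiv0\ (4)$.} The boundary map $P_{N-7}\to S^{N-7}$ is null on $P_{N-7}^{N-1}$. So $\partial$ factors through $\pi_{N+1}(T\wedge P_N)$. Since $\pi_1T=0$, this group is $\Z/2$, generated by the image of $\omega$. Hence $\mathcal K=0$. By Lemma \ref{T}(4), the left-hand group is generated by $D$, of order two if $\ell\equiv0\ (8)$ and four if $\ell\equiv4\ (8)$.

We have $2E=0$ by \eqref{double}. We also have $4B=0$, since $P_{N-8}^{N-4}\simeq S^{N-8}\vee P_{N-7}^{N-4}$, the group $\pi_8C\eta$ is $\Z/4$, and the other component was treated above. So the sequence splits as stated. By Lemma \ref{P}(3), $r(C_4)$ contains $2D=[\epsilon]$ but not $D$.

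\textbf{Corank eight, $\ell\equiv1\ (4)$.} Here $\tors\pi_8T=\eta\cdot\pi_7T$ by Lemma \ref{T}(1). By \eqref{double}, the left-hand group lies in $2\tors R_8$, and it is killed by 2. So $\tors R_8$ is cyclic of order two or four, generated by $E$. For $\ell\equiv5\ (8)$ the order is four by Lemma \ref{four}.

For $\ell\equiv1\ (8)$, restrict the relation defining $h$ to $T\wedge S^{N-7}$. Since $\Sq^8x^m\ne0$ and $\Sq^4x^{m+2}=0$, the class $u$ restricts to $x^{m+3}$. Restricting further to the subcomplex which carries $\theta$ shows that $h[\theta]=1$. So $r(\theta\wedge1)$ is a generator, and it has order two because $2\theta=0$.

\textbf{Corank eight, $\ell\equiv3\ (4)$.} Now $\tors\pi_8T=\F_2\{\eta\sigma,\epsilon,\nu\tn\}$. If $t\in\pi_7T$ and $[t]=0$ in $R_7$, then $r(t\wedge1)$ lies in the image of this group. So $\eta t\in\mathcal K$ by \eqref{double}. This applies to one of $\tau$ and $\tau+\sigma$. Hence $\mathcal K$ contains an element congruent to $\nu\tn+\frac m4\epsilon$ modulo $\eta\sigma$.

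If $\ell\equiv3\ (8)$, it also applies to $\sigma$, so $\eta\sigma\in\mathcal K$. If $\ell\equiv7\ (16)$, the top cell splits off $P_{N-7}^{N+1}$ but not off $P_{N-8}^{N+1}$. So a non-zero element of $\pi_8S$ dies in $P_{N-8}$. The projection $\RP^\infty_{N-8}\to\CP^\infty_{\ell-4}$ shows that it dies in $T_{\ell-4}$, and so it is $\eta\sigma$ by Lemma \ref{T}(4).

By Lemma \ref{rank}, we have found all of $\mathcal K$ in each case. The left-hand group therefore has basis $[\epsilon],[\eta\sigma]$ if $\ell\equiv15\ (16)$, and $[\epsilon]$ otherwise. The extension is given by
\[
2E=[\eta\sigma],\qquad 2B=[\nu\tn]\equiv\tfrac{\ell+1}4[\epsilon],\qquad 2F\equiv[\epsilon],
\]
with congruences modulo $[\eta\sigma]$. The first two follow from \eqref{double} and Lemma \ref{P}(1). For the third, $2F$ comes from the bottom cell of $P_{N-8}^{N-6}$, since $\pi_7(S/2)$ has exponent two. Collapsing the middle cell sends $F$ to a generator of $\pi_8C\eta$, whose double is $\epsilon$.

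For $\ell\equiv15\ (16)$, replace $B\in C_4$ by $B+E$ if necessary to make $2B=0$ in $R_8$. This does not affect the earlier columns. The groups are then as stated. Finally, $r(C_4)$ contains $B$, $E$ and, by Lemma \ref{P}(3), $[\epsilon]$. These span a subgroup of index two in $\tors R_8$. It does not contain $F$, because $F\notin r(C_3)$ in $R_6$.
\end{proof}

\section{Vector bundles of large corank}

We use the following consequence of the Segal conjecture, in the form given by Lewis--May--McClure \cite{LMM} and Carlsson \cite{Ca}. Let $K$ be a finite group, and let $X=\Sigma^\infty(B_{C_2}K)_+$ be the genuine $C_2$-suspension spectrum of its equivariant classifying space. Then $\Phi^{C_2}X\to X^{tC_2}$ is a 2-adic equivalence. The next lemma is a formal consequence.

\begin{lem}\label{Tate}
For $a\in\Z$ and the trivial action, $(\CP^\infty_a)^{tC_2}$ is the 2-completion of $\CP^\infty_a\vee\CP^\infty_0$. The first summand is included by the canonical map.
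\end{lem}
\begin{proof}
Let $\mathcal E$ be the universal $(U(1)\times C_2)$-space for the subgroups meeting $U(1)$ trivially, and let $G=C_{2^k}\subset U(1)$ with $k\ge1$. For a finite genuine $G$-spectrum $Z$, consider the $C_2$-spectrum $X=(\mathcal E_+\wedge Z)^G$. By the Adams isomorphism, its underlying Borel spectrum is $Z_{hG}$ with trivial action, and $X=\Sigma^\infty(B_{C_2}K)_+$ when $Z=G/K_+$. By exactness, $\Phi^{C_2}X\to X^{tC_2}$ is a 2-adic equivalence for all finite $Z$.

The singular set of $\mathcal E$ is the disjoint union of two copies of $EU(1)$. They are fixed by the graphs of the two homomorphisms $C_2\to U(1)$. The corresponding geometric fixed points of $Z=S^{aH}$ are $S^{aH}$ and $S^0$. This gives a 2-adic equivalence
\[
(S^{aH}\vee S^0)_{hG}\longrightarrow((S^{aH})_{hG})^{tC_2}.
\]
It is the canonical map on the first summand, and it commutes with the transfers as $k$ varies.

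For a representation sphere $Z$, the limit of the $Z_{hG}$ along transfers is 2-adically $\Sigma Z_{hU(1)}$. Indeed, the cofibres of $\Sigma Z_{hU(1)}\to Z_{hG}$ form a uniformly bounded below tower whose maps vanish in mod 2 homology. The Tate construction commutes with limits of uniformly bounded below towers, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By James periodicity we may take $\ell=n$ in \eqref{model}, with $n=1$ for (3).

(1) We have $T^{tC_2}\simeq\operatorname{holim}_k\Sigma T\wedge P_{-k}$ \cite[Theorem 16.1]{GM}, and $R_i$ and its analogues in other degrees are finite for odd $i$. So Lemma \ref{Tate} gives
\[
\lim_iR_i\cong\pi_{-1}(\CP^\infty_{-n-1}\vee\CP^\infty_0)^\wedge_2=G_n=\pi_{2n+1}T .
\]
The maps $G_n\to R_i$ are induced by a generator of $\lim_k\pi_{-1}P_{-k}\cong\Z_2$ \cite{Lin}. By finiteness, $G_n\to R_i$ is injective for large odd $i$, and its image is that of $R_{2c}$ once $c$ is large enough.

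The duals of the collapse maps $\CP^{k-1}_+\to S^0$ give compatible maps $\iota:S^{-1}\to\Sigma\CP^\infty_{-k}$ of degree one on the $(-1)$-cell. The composites $r\iota$ are non-zero in mod 2 homology, so they form a generator of $\Z_2$. Thus, up to a unit, $G_n\to R_i$ factors through $C_c$.

(2) Let $n=2^t-1$. By duality $G_n=[\CP^n_{-1},S^{-1}]$, so there is an exact sequence
\[
[\CP^{n-1}_{-1},S^{-2}]\longrightarrow\pi_{2n+1}S\longrightarrow G_n .
\]
Write $y/\log(1+y)=\sum\gamma_ky^k$. Then $\gamma_k$ has 2-adic valuation $-k$, because $\log(1+2v)/2v\equiv1+v$ modulo 2. Suppose a map $\CP^{n-1}_{-1}\to S^{-2}$ has degree $a$ on the bottom cell. It pulls the Bott class back to $a/\log(1+y)$, where $y=H-1$. Hence $a\gamma_n$ is integral. Its image in $\pi_{2n+1}S$ has complex $e$-invariant $\pm a\gamma_{n+1}$, which therefore has order at most two. But $\pi_{2n+1}S$ contains an element whose complex $e$-invariant has order $2^{t+2}$ \cite{AdJ}. The image of that element in $G_n$ has order at least $2^{t+1}$.

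(3) The class $1\wedge\iota\nu$ lies in $C_c$ for every $c\ge4$. Restrict the relation defining $h$ to $S\wedge P_{-5}$. There $\Sq^8w^{-5}=\Sq^4w^{-1}=w^3$ and $\Sq^2w=0$, so $v$ restricts to $w^{-1}$. Since $\Sq^4$ detects $\nu$, the value of $h$ on the image of our class is 1.
\end{proof}

\end{document}
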